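\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem*{ques}{Question}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Kim}{\mathrm{Kim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
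\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Tautological relations on powers of a very general curve]{Tautological relations on powers of a very general curve and Kimura finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-dimensionality of the motive of a curve $C$ produces relations among the tautological cycles on its powers $C^n$. We study whether these are all the relations when $C$ is very general of genus $g$, a question recently raised by Drakengren. We prove that they are if $g\geq\lfloor 3n/2\rfloor$, and also, for arbitrary $n$, in every Beauville degree $j$ with $g\geq\lfloor 5j/2\rfloor$. In the first range we give the relations in closed form and compute them as a representation of the symmetric group. The proof encodes linear forms on the tautological ring as differential polynomials. Kimura finiteness bounds their poles along a fold singularity, and we show that in our range every differential polynomial obeying this bound comes from a degeneration of $C$ to trees of elliptic curves.
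\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\geq2$ with a base point $o$. The \emph{tautological ring} $R(C^n)$ is the subring of the rational Chow ring $\CH(C^n)$ generated by the diagonals $\Delta_{ij}$ and by the pull-backs $K_i$ and $o_i$ of the canonical class and of the base point. Its image in cohomology is described by the invariant theory of the symplectic group. For very general $(C,o)$ the ring itself is much larger than this image, and our purpose is to determine it in a range where it has many non-obvious relations.

\subsection{Motivation: relations on a very general curve}

\subsubsection{Non-vanishing results}
The first homologically trivial tautological cycles that do not depend on $o$ live on $C^2$ and $C^3$. The \emph{Faber--Pandharipande cycle}
$$Z:=K\times K-(2g-2)\,K_1\Delta_{12}\in\CH_0(C^2)$$
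vanishes for $g\leq3$. Green and Griffiths \cite{GG} proved that it is non-zero on a very general curve of genus at least $4$, and Yin \cite{YinFP} gave another proof by degeneration. The modified diagonal of Gross and Schoen \cite{GS}, based at $K/(2g-2)$, is non-zero on a very general curve of genus at least $3$, by Ceresa's theorem \cite{Ceresa}. Recently Drakengren \cite{Dra} found a generalization of $Z$ on $C^n$ which is non-zero for $g\geq 2n$. She determined the relations among diagonals and canonical classes in $\CH^2(C^n)$ and $\CH^3(C^3)$ for $g\geq 6$, and proved that $Z\times Z\neq0$ for $g\geq8$.

\subsubsection{Kimura relations}
Some relations, such as $\Delta_{12}^2=-K_1\Delta_{12}$, are formal rules for intersecting diagonals. They define a ring $\cF(n)$ with an explicit basis, which surjects onto $R(C^n)$; see Definition \ref{def:formal}. By a \emph{relation} we mean an element of the kernel. Set $\theta_{ij}:=\Delta_{ij}-o_i-o_j$. The vanishing of $\Sym^{2g+2}\h^1(C)$ \cite{Kimura} gives
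\begin{equation}\label{eq:kimura}
\sum\theta_{i_1j_1}\cdots\theta_{i_{g+1}j_{g+1}}=0\quad\text{in }\CH(C^{2g+2}),
\end{equation}
where the sum is over all perfect matchings of the factors; see \cite[Proposition 3.1]{Dra}. We call \emph{Kimura relations} the consequences of \eqref{eq:kimura} under products, pull-backs and push-forwards (Definition \ref{def:kim}). They already occur on $C^n$ when $n>g/2$. Relations of this kind have been studied on Jacobians by Polishchuk \cite{Pol}, and over moduli spaces of curves in \cite{RW}, \cite{YinTale} and \cite{PTY}. For hyperelliptic curves, all relations were found by Tavakol \cite{Tav}.

\begin{ques}[{cf.\ \cite[\S3]{Dra}}]
Let $(C,o)$ be very general. Is every relation in $R(C^n)$ a Kimura relation?
\end{ques}

In \cite{Dra} the question is asked for the subring generated by the $\Delta_{ij}$ and the $K_i$. Push-forwards have to be allowed, as the vanishing of $Z$ in genus $3$ shows.

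\subsection{Main results}
The Chow--K\"unneth decomposition of $C$ defined by $o$ grades the vector space $R(C^n)$: a class of codimension $p$ in $\h^{2p-j}(C^n)$ has \emph{Beauville degree} $j$.

\begin{mainthm}\label{thm:main}
Let $(C,o)$ be a very general pointed curve of genus $g\geq2$.
\begin{enumerate}[(i)]
\item If $g\geq\lfloor3n/2\rfloor$, then every relation in $R(C^n)$ is a Kimura relation.
\item If $g\geq\lfloor5j/2\rfloor$, then, for all $n$, every relation of Beauville degree $j$ in $R(C^n)$ is a Kimura relation.
\end{enumerate}
\end{mainthm}

Both statements follow from a more precise one. Let $\Rel_d(n)$ be the space of relations among $d$-dimensional tautological cycles in $\h^1(C)^{\otimes n}$.

\begin{mainthm}\label{thm:precise}
Assume that $g\geq\lfloor3n/2\rfloor-2d$. Then $\Rel_d(n)$ is spanned by the explicit Kimura relations of Proposition \ref{prop:series}. As a representation of $\mathfrak S_n$, it is given by Proposition \ref{prop:character}.
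\end{mainthm}

Here are the first cases for zero-cycles. We write $B_n$ for the number of partitions of a set with $n$ elements.

\begin{maincor}\label{cor:zero}
Let $(C,o)$ be very general. The space of tautological zero-cycles in $\h^1(C)^{\otimes n}$ has dimension
$$\begin{cases}B_n-1&\text{if }g=2n-1,\ n\geq2,\\ B_n-2&\text{if }g=2n-2,\ n\geq3,\\ B_n-3-\binom n2&\text{if }g=2n-3,\ n\geq5.\end{cases}$$
Moreover, $Z\times Z\neq0$ as soon as $g\geq6$.
\end{maincor}

We do not answer the Question outside the ranges of Theorems \ref{thm:main} and \ref{thm:precise}. Some restriction may well be necessary: Pixton's relations on moduli spaces of stable curves were recently shown to be incomplete for a very large genus and number of markings \cite{OAI}.

\subsection{Method}
We write a linear form on $\cF(n)$ as a differential polynomial in two functions of $n$ variables. In Section \ref{sec:trees} we degenerate $C$ to trees of elliptic curves, and obtain a supply of linear forms that vanish on all relations. Degeneration was used for this purpose by Fakhruddin \cite{Fak}, Yin \cite{YinFP} and Drakengren \cite{Dra}. We save genus by letting one elliptic component detect two factors of $C^n$ at once. In Section \ref{sec:folds} we sum up the Kimura relations, and find that they bound the order of a pole along a fold. The differential operator used there is a several-variable form of Polishchuk's \cite{Pol}, and tautological relations have been read from poles along a discriminant by Janda \cite{Janda}. The main step, in Section \ref{sec:straight}, is a straightening argument which shows that the two estimates agree. In Section \ref{sec:alln} we pass to arbitrary $n$, using that the motives cut out by the $\theta_{ij}$ form a semisimple category, as in the work of O'Sullivan \cite{OS} and of Petersen--Tavakol--Yin \cite{PTY}. Section \ref{sec:ex} contains examples.

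\medskip
\noindent\textbf{Conventions and notation.} Chow groups have rational coefficients. We identify $n$ with the set $\{1,\dots,n\}$, and we put $\kappa:=\frac12K+o$, a zero-cycle of degree $g$ on $C$.

\section{Tautological cycles and Kimura relations}\label{sec:taut}

In this section we set up the formal tautological rings and reduce the problem to the motives $\h^1(C)^{\otimes n}$.

\subsection{The formal rings}
For a non-empty finite set $I$, let $\Delta_I$ and $\kappa_I$ be the images of $[C]$ and $\kappa$ under the diagonal embedding $C\to C^I$.

\begin{defn}[Formal tautological ring]\label{def:formal}
A \emph{marked partition} $\pi$ is a set partition in which each block is declared to be either \emph{plain} or \emph{marked}. We let $\Delta_\pi$ stand for the exterior product of the $\Delta_I$ over the plain blocks and of the $\kappa_I$ over the marked blocks. For a finite set $S$, we denote by $\cF(S)$ the $\Q$-vector space with basis the symbols $o^O\times\Delta_\pi$, where $O\subseteq S$ and $\pi$ is a marked partition of $S\setminus O$. It is graded by the \emph{dimension}, that is, by the number of plain blocks.
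\end{defn}

Exterior products, push-forwards along projections, and pull-backs along projections and diagonals take the cycles $o^O\times\Delta_\pi$ to linear combinations of such cycles. They are computed by the rules
$$\Delta_{12}|_{\Delta}=2o-2\kappa,\qquad o^2=o\kappa=\kappa^2=0,\qquad\deg o=1,\qquad\deg\kappa=g.$$
We define these operations on $\cF$ by the same rules. This gives a product on $\cF(S)$ and a surjection $\cF(S)\to R(C^S)$ compatible with all the operations.

\begin{rmk}[Universal identities]\label{rmk:universal}
An identity between these operations which holds in the Chow rings of the powers of all pointed curves, such as associativity or the projection formula, also holds in $\cF$. Indeed, the coefficients of both sides are polynomials in $g$, and they agree for large $g$ by Corollary \ref{cor:large} below. The proof of that corollary does not use the present remark.
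\end{rmk}

Let $\Rel(S)$ be the kernel of $\cF(S)\to\CH(C^S)$ for very general $(C,o)$. By spreading out and specialization, an element of $\Rel(S)$ vanishes on every smooth pointed curve of genus $g$ over every field containing $\C$.

\begin{defn}[Kimura relations]\label{def:kim}
Let $\Theta_m\in\cF(2m)$ be the sum of the products $\theta_{i_1j_1}\cdots\theta_{i_mj_m}$ over all perfect matchings. We denote by $\Kim(S)\subseteq\cF(S)$ the smallest system of ideals which contains $\Theta_{g+1}$ and is stable under relabelling the factors, under push-forwards along projections, and under pull-backs along projections and diagonals.
\end{defn}

We have $\Kim(S)\subseteq\Rel(S)$ by \eqref{eq:kimura}. Expansion along the first index shows that $\Theta_m\in\Kim(2m)$ for all $m>g$.

\subsection{Reduction to $\h^1$}
Define
$$\gamma_I:=\sum_{\emptyset\neq J\subseteq I}(-1)^{|I\setminus J|}\,o^{I\setminus J}\times\Delta_J,\qquad
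\mu_I:=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,o^{I\setminus J}\times\kappa_J,$$
for $|I|\geq2$ and $|I|\geq1$ respectively, with $\kappa_\emptyset:=g$. These are the images of $\Delta_I$ and $\kappa_I$ under the projector $\theta^{\otimes I}$ onto $\h^1(C)^{\otimes I}$. For instance, $\gamma_{ij}=\theta_{ij}$.

Call a marked partition \emph{reduced} if it has no plain block of size one. For reduced $\pi$, let $c_\pi$ be the exterior product of the $\gamma_I$ over the plain blocks and of the $\mu_I$ over the marked blocks. Then
\begin{equation}\label{eq:triang}
c_\pi=\Delta_\pi+(\text{basis elements with }O\neq\emptyset).
\end{equation}
Hence the $c_\pi$, for $\pi$ a reduced marked partition of $S$, form a basis of a subspace $\cP(S)=\bigoplus_d\cP_d(S)$, where $d$ is the dimension, and
\begin{equation}\label{eq:decomp}
\cF(S)=\bigoplus_{S=S_0\sqcup S_1\sqcup S_2}o^{S_0}\times\cP(S_1)\times[C]^{S_2}.
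\end{equation}
This is the decomposition given by the Chow--K\"unneth projectors of the factors. The summand containing $\cP_d(S_1)$ has Beauville degree $|S_1|-2d$. The projectors are tautological, and factors $o$ or $[C]$ can be added or removed by tautological operations. Therefore $\Rel$ and $\Kim$ decompose in the same way, and we only need to compare
$$\Kim_d(n):=\Kim(n)\cap\cP_d(n)\quad\text{with}\quad\Rel_d(n):=\Rel(n)\cap\cP_d(n).$$

\section{Linear forms from trees of elliptic curves}\label{sec:trees}

\subsection{Differential polynomials}
Fix $n\geq1$, and let $V$ be the $\Q$-vector space with basis $\partial_1,\dots,\partial_n$. We think of $v$ and $w$ as functions of $x_1,\dots,x_n$, and of $u$ as $e^v$. Formally, let
$$\cA:=\Q[u^{\pm1},\,\partial^\alpha v,\,\partial^\alpha w\ :\ \alpha\in\mathbb N^n,\ \alpha\neq0],$$
on which the $\partial_i$ act as derivations with $\partial_iu=u\,\partial_iv$. We denote derivatives by subscripts; thus $v_I=(\prod_{i\in I}\partial_i)v$. The group $\GL(V)$ acts on $\cA$. The \emph{order} of a monomial is its total number of derivatives, and its \emph{genus} is its degree in $u$.

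Let $\cQ=\cQ_{n,d}$ be the span of the monomials of genus $0$ and order $n$ which have exactly $d$ factors $\partial^\alpha w$, all with $|\alpha|\geq2$. It is a polynomial representation of $\GL(V)$ of degree $n$. The \emph{multilinear part} of such a representation is its weight space of weight $(1,\dots,1)$. For a marked partition $\pi$, and for a linear form $f$ on $\cP_d(n)$, put
$$m_\pi:=\prod_{I\text{ marked}}v_I\prod_{I\text{ plain}}w_I,\qquad Q_f:=\sum_\pi f(c_\pi)\,m_\pi.$$
The map $f\mapsto Q_f$ identifies the dual of $\cP_d(n)$ with the multilinear part of $\cQ$.

\begin{defn}[Tree polynomials]\label{def:tree}
Consider the derivations
$$D_i:=u\,\partial_i,\qquad J_{ij}:=u^2(v_i\partial_j-v_j\partial_i)=u\,(u_i\partial_j-u_j\partial_i).$$
Let $\cB\subset\cA$ be the smallest subalgebra which contains $u,w_1,\dots,w_n$ and is stable under the $D_i$ and the $J_{ij}$. We set
$$\cT:=\{Q\in\cQ\ :\ u^gQ\in\cB\}.$$
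\end{defn}

Both $\cB$ and $\cT$ are stable under $\GL(V)$. The operators $D_i$ and $J_{ij}$ raise the genus by $1$ and $2$. If $P\in\cB$ is homogeneous of genus $h$, we write $\overline P:=u^{-h}P$. Since $u\in\cB$, we have $\overline P\in\cT$ whenever $\overline P\in\cQ$ and $h\leq g$.

\subsection{The degeneration}
\begin{prop}[Tree polynomials annihilate all relations]\label{prop:trees}
If $Q_f\in\cT$, then $f$ vanishes on $\Rel_d(n)$.
\end{prop}

\begin{proof}
By a \emph{word} we mean an expression built from $u$ and the $w_i$ by taking products and applying the $D_i$ and $J_{ij}$. By homogeneity, $u^gQ_f$ is a linear combination of words of genus $g$ in which each index $1,\dots,n$ occurs exactly once, and in which $d$ indices occur in letters $w_i$. For each such word $P$ we construct a linear form $T$ on the $d$-dimensional part of $\cF(n)$ with the following properties:
\begin{enumerate}[(a)]
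\item $T$ vanishes on $\Rel(n)$ and on the basis elements with $O\neq\emptyset$;
\item $P=u^g\sum_\pi T(\Delta_\pi)\,m_\pi$, the sum being over all marked partitions of $n$ with $d$ plain blocks.
\end{enumerate}
By \eqref{eq:triang}, $f$ is then the restriction of a linear combination of such forms, which proves the proposition.

\emph{Step 1: the curve.} Let $M$ be the set of indices that occur in letters $w_i$, and $A$ its complement. Fix an elliptic curve $E$ and a general point $z\in E^A$. We attach to each subword $P'$ a nodal curve $\Gamma(P')$ of compact type with a smooth base point, as follows.
\begin{itemize}
\item $\Gamma(u)$ is $E$, with base point $0$.
\item $\Gamma(w_i)$ is $\PP^1$, with a base point and one further point $q_i$.
\item $\Gamma(P'P'')$ is a $\PP^1$ carrying the base point, to which $\Gamma(P')$ and $\Gamma(P'')$ are glued by their base points.
\item $\Gamma(D_iP')$ is a new copy of $E$ with base point $0$, to which $\Gamma(P')$ is glued at $z_i$.
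\item $\Gamma(J_{ij}P')$ is a new copy of $E$ with base point $0$, to which $\Gamma(u)$ is glued at $z_i$ and $\Gamma(P')$ at $z_j$.
\end{itemize}
The curve $\Gamma:=\Gamma(P)$ has arithmetic genus $g$; call its base point $o$. For $i\in A$, let $\rho_i:\Gamma\to E$ be the retraction onto the new copy of $E$ introduced together with the index $i$. In the last case we thus have $\rho_i=\rho_j$.

Each component $Y$ of $\Gamma$ has a root $r_Y$, which is either $o$ or the node leading towards $o$. The root of an elliptic component is its origin. In $\CH_0(\Gamma)$ we have
\begin{equation}\label{eq:kappa}
\tfrac12c_1(\omega_\Gamma)+o=\sum_Y\bigl(\tfrac12K_Y+r_Y\bigr)=\sum_{Y\text{ elliptic}}r_Y.
\end{equation}

\emph{Step 2: the linear form.} Choose a smoothing of $\Gamma$ over $\C[[t]]$ with sections through $o$ and the $q_i$. On the generic fiber, restrict a $d$-dimensional basis element $o^O\times\Delta_\pi$ to the locus where the $i$-th coordinate equals $q_i$ for all $i\in M$. The result is zero unless each plain block contains exactly one element of $M$. In that case it is the zero-cycle on the $A$-th power obtained by replacing $\Delta_I$, for a plain block with $I\cap M=\{i\}$, by the point $(q_i)^{I\setminus i}$.

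Now specialize to $\Gamma^A$ \cite[\S20.3]{Fulton}, represent $\kappa$ by the right-hand side of \eqref{eq:kappa}, and push forward along $\prod_i\rho_i$. The images of $o$, $r_Y$ and $q_k$ under $\rho_i$ are $0$ or coordinates of $z$. So we obtain a zero-cycle $\sum_La_L[Lz]$ on $E^A$, where the $L$ are integer matrices, and neither $L$ nor $a_L$ depends on $z$. Define
$$T(o^O\times\Delta_\pi):=\sum_La_L\det L.$$
If $O\neq\emptyset$, then either the restriction is zero or each $L$ has a zero row, since $\rho_i(o)=0$. For an element of $\Rel(n)$, the resulting zero-cycle is rationally trivial for general $z$. By Mumford's theorem \cite{Mumford}, \cite[\S10.2]{Voisin}, a correspondence which sends a general point to zero in $\CH_0$ acts as zero on holomorphic forms. Applied to the top form of $E^A$, this gives $\sum a_L\det L=0$. This proves (a).

\emph{Step 3: the computation.} In the exterior algebra on generators $\epsilon_i,dz_i$ ($i\in A$), attach to each of the points $q=r_Y$ or $q=q_k$ the even elements $x_i(q):=\epsilon_i\,d\rho_i(q)$. If $(p_i)_{i\in A}$ is a tuple of such points with image $Lz$, then
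$$\prod_ix_i(p_i)=\det L\cdot\prod_i\epsilon_idz_i.$$
Write $\mathsf t_q:=\exp\bigl(\sum_{i\in A}x_i(q)\partial_i\bigr)$, and consider
$$\Phi:=\prod_{Y\text{ elliptic}}\mathsf t_{r_Y}(u)\cdot\prod_{k\in M}\mathsf t_{q_k}(w_k).$$
With $x_I:=\prod_{i\in I}x_i$, Taylor's formula gives
$$\Phi=u^g\exp\Bigl(\sum_{\emptyset\neq I\subseteq A}v_I\sum_{Y\text{ elliptic}}x_I(r_Y)\Bigr)\prod_{k\in M}\ \sum_{I\subseteq A}w_{I\cup k}\,x_I(q_k).$$
Hence the coefficient of $\prod_i\epsilon_idz_i$ in $\Phi$ is the right-hand side of (b).

We check by induction on the word that this coefficient is $P$. This is clear for $u$ and $w_i$, and $\Phi$ is multiplicative. Let $\Phi'$ be attached to $P'$. For $D_iP'$ we have $\Phi=u\,(1+\epsilon_idz_i\partial_i)\Phi'$. For $J_{ij}P'$ we have
$$\Phi=u\cdot(u+\epsilon_idz_i\,u_i+\epsilon_jdz_i\,u_j)\cdot(1+\epsilon_idz_j\partial_i+\epsilon_jdz_j\partial_j)\Phi',$$
where the coefficient of $\epsilon_idz_i\epsilon_jdz_j$ is $J_{ij}\Phi'$. This proves (b).
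\end{proof}

\begin{cor}\label{cor:large}
For fixed $S$ and large $g$, we have $\Rel(S)=0$.
\end{cor}

\begin{proof}
Up to a power of $u$ and terms with more factors, $D_{i_1}\cdots D_{i_s}u$ equals $v_{i_1\cdots i_s}$, and $D_{i_2}\cdots D_{i_s}w_{i_1}$ equals $w_{i_1\cdots i_s}$. Products of these elements show that $\cT=\cQ$ for large $g$. We conclude by Proposition \ref{prop:trees} and \eqref{eq:decomp}.
\end{proof}

\section{Kimura relations and folds}\label{sec:folds}

\subsection{A generating series}
Let $F,G\in\Q[[t,x_1,\dots,x_n]]$. We say that the pair $(F,G)$ is \emph{admissible} if $F$, $F_t$, $F_{tt}$ and $G$ vanish at the origin. In that case the equation $s=\tau F_t(s,x)$ has a unique solution $s\in\Q[\tau][[x]]$ vanishing at $x=0$. Put
\begin{equation}\label{eq:vw}
v=G(s,x)+\log\bigl(1-\tau F_{tt}(s,x)\bigr),\qquad w=F(s,x)-\tfrac\tau2F_t(s,x)^2.
\end{equation}
Note that $w_i=F_{x_i}(s,x)$. For $Q\in\cQ$, we denote by $Q(F,G)\in\Q[\tau]$ the value of $Q$ on these two series at $x=0$.

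\begin{prop}[Explicit Kimura relations]\label{prop:series}
For every admissible pair and every $m>g$, the coefficient of $\tau^m$ in
$$\sum_\pi m_\pi(F,G)\,c_\pi$$
belongs to $\Kim_d(n)$. Here $\pi$ runs through the reduced marked partitions of $n$ with $d$ plain blocks.
\end{prop}

\begin{proof}
Consider the symmetric algebra on symbols $[\phi]$ and $\{\phi\}$ which depend linearly on $\phi\in\Q[t,x]$, subject to $[1]=0$ and $\{1\}=g$. Complete it with respect to the total degree in $t$ and $x$. Let $e_1,\dots,e_n$ be commuting variables of square zero. We define a linear map $X\mapsto\langle X\rangle_\tau$ from this algebra to $\cF(n)[e_1,\dots,e_n][[\tau]]$.

Let $X$ be a product of symbols of monomials. Introduce one auxiliary factor $y$ of $C$ for each symbol, and form the product of the following classes:
\begin{itemize}
\item $\kappa_y$, for each symbol of the form $\{\phi\}$;
\item $e_i\theta_{iy}$, for each letter $x_i$ in the symbol belonging to $y$;
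\item $\tau^m\Theta_m$ if there are $2m$ letters $t$ in total, and $0$ if their number is odd. Here $\Theta_m$ is pulled back by assigning to each letter $t$ the factor of its symbol.
\end{itemize}
Then $\langle X\rangle_\tau$ is the push-forward of this product along the auxiliary factors. By construction, its coefficient of $\tau^me_1\cdots e_n$ lies in $\Kim(n)$ for $m>g$.

We have $m\Theta_m=\sum_{p<q}\theta_{pq}\Theta_{m-1}$, where $\Theta_{m-1}$ is taken on the remaining indices. Therefore $\frac d{d\tau}\langle X\rangle_\tau$ is obtained by choosing two letters $t$ and joining them by a class $\theta$. If they lie in the same symbol, this class restricts to $-2\kappa_y$. Otherwise it is $\Delta_{yy'}-o_y-o_{y'}$. The term $\Delta_{yy'}$ merges the two symbols. The term $o_y$ gives zero unless the symbol of $y$ is a bracket with no letter left, because $o_y\theta_{yy''}=0$ and $o_y\kappa_y=0$. Thus $\frac d{d\tau}\langle X\rangle_\tau=\langle\mathsf LX\rangle_\tau$, where $\mathsf L$ is the second-order operator that acts on each symbol and on each pair of symbols of $X$ by
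\begin{align*}
[\phi]&\mapsto-\{\phi_{tt}\},&
[\phi][\psi]&\mapsto[\phi_t\psi_t]-\phi_t(0)[\psi_t]-\psi_t(0)[\phi_t],\\
\{\phi\}&\mapsto0,&
[\phi]\{\psi\}&\mapsto\{\phi_t\psi_t\}-\phi_t(0)\{\psi_t\},\qquad\{\phi\}\{\psi\}\mapsto0.
\end{align*}
In other words, $\langle X\rangle_\tau=\langle e^{\tau\mathsf L}X\rangle_0$.

Let $\tilde s$ be the solution of $\tilde s=t+\tau F_t(\tilde s,x)$. Define series $\tilde v$ and $\tilde w$ in $(\tau,t,x)$ by \eqref{eq:vw}, with $\tilde s$ in place of $s$. We have $\tilde w_t=F_t(\tilde s,x)$, which vanishes at $t=x=0$, and $\tilde s_\tau=\tilde w_t\tilde s_t$. It follows that
$$\tilde w_\tau=\tfrac12\tilde w_t^2,\qquad\tilde v_\tau=\tilde w_t\tilde v_t-\tilde w_{tt}.$$
These equations say that $X(\tau):=\exp([\tilde w]+\{\tilde v\})$ satisfies $dX/d\tau=\mathsf LX$. Hence
$$\bigl\langle\exp([F]+\{G\})\bigr\rangle_\tau=\langle X(\tau)\rangle_0
=\exp\Bigl(\sum_{|I|\geq2}w_I(0)\,e_I\gamma_I+\sum_{|I|\geq1}v_I(0)\,e_I\mu_I\Bigr),$$
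where $e_I=\prod_{i\in I}e_i$. We conclude by taking the $d$-dimensional part of the coefficient of $e_1\cdots e_n$.
\end{proof}

\begin{defn}\label{def:S}
Let $\cS$ be the space of those $Q\in\cQ$ such that $Q(F,G)$ has degree at most $g$ in $\tau$ for every admissible pair.
\end{defn}

Admissibility is preserved by linear changes of $x$, so $\cS$ is stable under $\GL(V)$. Its multilinear part is the annihilator of the relations of Proposition \ref{prop:series}.

\subsection{Standard monomials and their symbols}
Write $D:=D_1$, $J_j:=J_{1j}$ and $N:=Du=u^2v_1$. For a multi-index $\alpha$ supported on $\{2,\dots,n\}$, put $J^\alpha:=J_2^{\alpha_2}\cdots J_n^{\alpha_n}$. If $\alpha\neq0$, let $j$ be the largest index occurring in $\alpha$, and let $\alpha'$ be obtained by removing it once.

\begin{defn}[Standard monomials]\label{def:standard}
For $k\geq0$ and $k+|\alpha|\geq2$, define elements of $\cB$ by
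\begin{align*}
X_{k,\alpha}&:=J^\alpha D^ku\quad(k\geq1),&X_{0,\alpha}&:=N\cdot J^{\alpha'}D_ju-D_ju\cdot J^{\alpha'}N,\\
Y_{k,\alpha}&:=J^\alpha D^{k-1}w_1\quad(k\geq1),&Y_{0,\alpha}&:=N\cdot J^{\alpha'}w_j-D_ju\cdot J^{\alpha'}w_1.
\end{align*}
A \emph{standard monomial} is a monomial in $N$, the $X_{k,\alpha}$ and the $Y_{k,\alpha}$ which has order $n$ and degree $d$ in the $Y_{k,\alpha}$.
\end{defn}

If $M$ is a standard monomial, then $\overline M\in\cQ$.

\begin{prop}[Independence of symbols]\label{prop:symbols}
The elements $\overline M$, for $M$ a standard monomial of genus greater than $g$, are linearly independent modulo $\cS+\cT$.
\end{prop}

\begin{proof}
\emph{Step 1: symbols.} Write $x=(x_1,x')$ and $a=\tau^{-1}$. We use admissible pairs of the form
$$F=tx_1-H(t,x'),\qquad G=G(t,x').$$
Choose $\lambda\in\Q^\times$ and evaluate $\cA$ on the series \eqref{eq:vw}, with $u=\lambda ae^v$. The equation for $s$ reads $x_1=as+H_s(s,x')$, so $(s,x')$ is a system of formal coordinates over $\Q[a^{\pm1}]$. Denote its partial derivatives by $\partial_s$ and $\delta_j$, and put $\Lambda:=\lambda e^{G(s,x')}$. Then
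\begin{gather*}
u=(a+H_{ss})\Lambda,\qquad w_1=s,\qquad w_j=-\delta_jH,\\
u\,\partial_1=\Lambda\partial_s,\qquad\partial_j=\delta_j-(\delta_jH_s)\,\partial_1\qquad(j\geq2).
\end{gather*}
In $u_i\partial_j-u_j\partial_i$ the terms containing $\partial_1$ twice cancel. Hence all the $D_i$ and $J_{ij}$ preserve $\Q[a][[s,x']]$, and $\cB$ takes values in this ring. The \emph{symbol} $\sigma(P)$ of $P\in\cB$ is its value at $a=s=x'=0$, viewed as a function of $(H,\Lambda)$.

At the origin, $u$ equals $\lambda a$. For $Q\in\cS+\cT$, the value of $u^gQ$ at the origin therefore has no pole at $a=0$. Suppose that a non-trivial combination $\sum b_M\overline M$ as in the statement lies in $\cS+\cT$, and let $h>g$ be the largest genus that occurs in it. Multiplying by $u^h$ and setting $a=0$, we get $\sum b_M\sigma(M)=0$, where the sum is over the monomials of genus $h$. So it is enough to show that the symbols of $N$, the $X_{k,\alpha}$ and the $Y_{k,\alpha}$ are algebraically independent.

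\emph{Step 2: prescribing a fold.} Choose power series $\nu(z,x')$, $\eta(z,x')$, $\phi(x')$ and $\psi(x')$ such that $\nu(0)\neq0$, $\eta(0)=0$, $\eta_z(0)\neq0$, and such that $\phi$ and $\psi$ vanish to order at least two. They are otherwise arbitrary. Make the change of coordinates $s=\eta(z,x')$, and define $H$ and $\Lambda$ by
$$H_s=\phi+\int_0^z\frac{z\,dz}{\nu},\qquad H|_{z=0}=\phi\cdot\eta|_{z=0}-\psi,\qquad\Lambda=\nu\,\eta_z.$$
Then $H_{ss}=z/\Lambda$, so the corresponding pair is admissible. Let $\partial'_j$ denote differentiation in $x_j$ with $z$ fixed. At $a=0$ the formulas of Step 1 give
$$u=z,\qquad D=\nu\,\partial_z,\qquad J_j=\nu\,\partial'_j,\qquad N=\nu,\qquad w_1=\eta.$$
The $J_j$ are tangent to the hypersurface $z=0$, and on this hypersurface
$$D_ju=-\nu\,\partial'_j\phi,\qquad w_j=\partial'_j\psi-\eta\,\partial'_j\phi.$$
Put $\nu_0:=\nu(0)=\sigma(N)$. We obtain, with $k\geq1$ in the first line,
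\begin{align*}
\sigma(X_{k,\alpha})&=\nu_0^{k-1+|\alpha|}\partial_z^{k-1}\partial'^\alpha\nu(0)+\cdots,&
\sigma(Y_{k,\alpha})&=\nu_0^{k-1+|\alpha|}\partial_z^{k-1}\partial'^\alpha\eta(0)+\cdots,\\
\sigma(X_{0,\alpha})&=-\nu_0^{|\alpha|+1}\partial'^\alpha\phi(0)+\cdots,&
\sigma(Y_{0,\alpha})&=\nu_0^{|\alpha|}\partial'^\alpha\psi(0)+\cdots.
\end{align*}
In each case the dots involve only lower derivatives of the same series, and derivatives of the series preceding it in the list $\nu,\eta,\phi,\psi$. The displayed Taylor coefficients are distinct free parameters, so the symbols are algebraically independent.
\end{proof}

\section{Straightening}\label{sec:straight}

Throughout this section we assume that
\begin{equation}\label{eq:range}
g\geq\lfloor3n/2\rfloor-2d.
\end{equation}
Let $U\subset\GL(V)$ be the group of substitutions $\partial_j\mapsto\partial_j+c_j\partial_1$ for $j\geq2$. It fixes $u$ and $w_1$ and commutes with $D$ and the $J_j$. One reads off from Definition \ref{def:standard} that the standard monomials are $U$-invariant. We will show that they span $\cQ^U$ modulo $\cT$.

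\subsection{Leading parts}
Give a monomial of genus $0$ the \emph{bidegree} $(\beta,-b)$, where $\beta$ is its number of factors and $b$ is its number of factors among $v_1,\dots,v_n$. This bigrading is $\GL(V)$-invariant. The \emph{leading part} of a polynomial is its component of lexicographically smallest bidegree. Leading parts are multiplicative.

Put $\nabla_{ij}:=v_i\partial_j-v_j\partial_i$. We adopt the convention that in a product of operators $\nabla_{ij}$ and $\partial_l$ applied to $v$ or $w$, \emph{the coefficients $v_i$ are not differentiated}. For $R$ of genus $0$, we have
$$D_i(u^hR)=u^{h+1}(\partial_iR+hv_iR),\qquad J_{ij}(u^hR)=u^{h+2}(v_i\,\partial_jR-v_j\,\partial_iR).$$
The term $hv_iR$ has an extra factor, and differentiating a coefficient $v_l$ lowers $b$. By induction, with $i_p\neq j_p$ for all $p$,
\begin{equation}\label{eq:lead}
\begin{aligned}
&\overline{J_{i_1j_1}\cdots J_{i_aj_a}D_{l_1}\cdots D_{l_k}u}&&\text{has leading part}&&\nabla_{i_1j_1}\cdots\nabla_{i_aj_a}\partial_{l_1}\cdots\partial_{l_k}v,\\
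&\overline{J_{i_1j_1}\cdots J_{i_aj_a}D_{l_2}\cdots D_{l_k}w_{l_1}}&&\text{has leading part}&&\nabla_{i_1j_1}\cdots\nabla_{i_aj_a}\partial_{l_1}\cdots\partial_{l_k}w,
\end{aligned}
\end{equation}
for $k\geq1$. Write $\nabla^\alpha:=\prod_j\nabla_{1j}^{\alpha_j}$. It follows that $\overline X_{k,\alpha}$ and $\overline Y_{k,\alpha}$ have leading parts $\nabla^\alpha\partial_1^kv$ and $\nabla^\alpha\partial_1^kw$, also for $k=0$.

\begin{defn}
A \emph{piece} is an expression $\nabla_{i_1j_1}\cdots\nabla_{i_aj_a}\partial_{l_1}\cdots\partial_{l_k}$ applied to $v$ or to $w$, where $a,k\geq0$ and $a+k\geq2$.
\end{defn}

The next lemma is the only step of the straightening that uses \eqref{eq:range}.

\begin{lem}[Pieces have small genus]\label{lem:pieces}
A non-zero product of pieces which lies in $\cQ$ is the leading part of an element of $\cT$.
\end{lem}

\begin{proof}
Consider a piece with $a$ operators $\nabla$ and $k$ operators $\partial$, applied to $v$. Its order is $r=k+2a$. If $a=0$, then by \eqref{eq:lead} it is the leading part of $\overline P$ for some $P\in\cB$ of genus $k+1$, and $k+1\leq3r/2$ since $k\geq2$.

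If $a\geq1$, expand all the operators $\nabla$ but one. Each resulting term is a product of $a-1$ factors $v_i=\overline{D_iu}$ and of an expression $\nabla\partial^{k+a-1}v$. By \eqref{eq:lead}, the piece is the leading part of $\overline P$ for some $P\in\cB$ of genus
$$2(a-1)+2+(k+a)=k+3a\leq3r/2.$$
For a piece applied to $w$, the same constructions give a genus smaller by $2$. A product of pieces in $\cQ$ is therefore the leading part of $\overline P$ for some $P\in\cB$ of genus at most $3n/2-2d$. This genus is an integer, hence at most $g$.
\end{proof}

\begin{lem}\label{lem:tableau}
Let $\cQ^{\beta,b}$ be the component of $\cQ$ of bidegree $(\beta,-b)$, and let $\lambda$ be a partition of $n$ with $n-\lambda_1\geq b$. Then the $\lambda$-isotypic part of $\cQ^{\beta,b}$ lies in the span of the products of pieces of that bidegree.
\end{lem}

\begin{proof}
The space $\cQ^{\beta,b}$ is a sum of quotients of $\Sym^bV\otimes V^{\otimes m}$, with $m=n-b$. The first factor records the $v_i$, and the others record the derivatives in the factors of order at least two. View this representation as the space of polynomials in the coordinates of vectors $y,\xi^1,\dots,\xi^m$ which have degree $b$ in $y$ and are linear in each $\xi^p$. It suffices to show that its highest weight vectors of weight $\lambda$ lie in the $b$-th power of the ideal generated by the minors $y_i\xi^p_j-y_j\xi^p_i$. Indeed, that ideal is $\GL(V)$-stable, and each such minor maps to an operator $\nabla_{ij}$.

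By standard monomial theory \cite{DEP}, these highest weight vectors are spanned by products of minors indexed by the semistandard tableaux of shape $\lambda$ in the letters $y<\xi^1<\dots<\xi^m$. A column of length $c$ contributes the determinant of the first $c$ coordinates of its entries. The letter $y$ occupies the first $b$ boxes of the first row.

If $b\leq\lambda_2$, we have $b$ minors of size at least two containing $y$. Laplace expansion of each along $y$ and one other column proves the claim.

If $b>\lambda_2$, then all $\lambda_2$ minors of size at least two contain $y$, and there are $b-\lambda_2$ further factors $y_1$. For a minor of size at least three which involves the first coordinate, we have
$$y_1\det(y,\xi,\dots)=\det(y,\ y_1\xi-\xi_1y,\dots).$$
Expand along the second column, whose first entry is zero. Each term is the product of some $y_1\xi_j-y_j\xi_1$ with a minor of size one less, which still involves $y$ and the first coordinate. Thus a minor of size $c$ can absorb $c-2$ factors $y_1$, and all the minors together can absorb $n-\lambda_1-\lambda_2\geq b-\lambda_2$ of them. When every factor $y_1$ has been absorbed, we conclude as in the first case.
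\end{proof}

\begin{prop}[Straightening]\label{prop:straight}
The space $\cQ^U$ is spanned by $\cT^U$ and the elements $\overline M$, for $M$ a standard monomial.
\end{prop}

\begin{proof}
Let $Q\in\cQ^{\beta,b}$ be a non-zero $U$-invariant weight vector, and let $\ell$ be its number of derivatives other than $\partial_1$. There are finitely many bidegrees. By descending induction, it suffices to find an element of the asserted span with leading part $Q$.

Assume first that $\ell\leq b$. Invariance under $U$ is a polynomial identity in the parameters $c_j$, so we may substitute $c_j=-v_j/v_1$. This replaces $v_j$ by $0$ for $j\geq2$. In the factors of order at least two, it replaces $\partial_j$ by $\nabla_{1j}/v_1$. Hence $Q$ is the product of $v_1^{b-\ell}$ with a polynomial in the $\nabla^\alpha\partial_1^kv$ and $\nabla^\alpha\partial_1^kw$, where $k+|\alpha|\geq2$. The same expression in $\overline N$, $\overline X_{k,\alpha}$ and $\overline Y_{k,\alpha}$ has leading part $Q$.

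Assume now that $\ell>b$. In the irreducible representation of highest weight $\lambda$, the $U$-invariants are the vectors of degree $\lambda_1$ in $\partial_1$. So $Q$ lies in the isotypic components with $n-\lambda_1=\ell$. Let $\cT'\subseteq\cT$ consist of the elements with no component of bidegree less than $(\beta,-b)$. By Lemmas \ref{lem:tableau} and \ref{lem:pieces}, $Q$ is in the image of the projection $\cT'\to\cQ^{\beta,b}$. This projection is $\GL(V)$-equivariant, so by complete reducibility $Q$ has a $U$-invariant preimage.
\end{proof}

\subsection{The space of relations}
Propositions \ref{prop:symbols} and \ref{prop:straight} show that the $\overline M$ of genus greater than $g$ form a basis of $(\cQ/\cT)^U$, and that $((\cS+\cT)/\cT)^U=0$. A non-zero representation of $\GL(V)$ has non-zero $U$-invariants. We deduce that
\begin{equation}\label{eq:ST}
\cS\subseteq\cT.
\end{equation}

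\begin{proof}[Proof of Theorem \ref{thm:precise} and of Theorem \ref{thm:main}(i)]
Let $\mathcal K$ be the span of the relations of Proposition \ref{prop:series}, so that $\mathcal K\subseteq\Kim_d(n)\subseteq\Rel_d(n)$. If a linear form $f$ vanishes on $\mathcal K$, then $Q_f\in\cS$. By \eqref{eq:ST} and Proposition \ref{prop:trees}, $f$ vanishes on $\Rel_d(n)$. Hence the three spaces coincide, and their annihilator is the multilinear part of $\cT$. Together with Proposition \ref{prop:character} below, this proves Theorem \ref{thm:precise}. If $g\geq\lfloor3n/2\rfloor$, it applies to every summand of \eqref{eq:decomp}, which gives Theorem \ref{thm:main}(i).
\end{proof}

It remains to count. Let $W$ be a vector space of dimension $n-1$. For $k,\ell\geq0$ with $k+\ell\geq2$, take two copies $\mathsf X_{k,\ell}$ and $\mathsf Y_{k,\ell}$ of $\Sym^\ell W$, and assign to them the following \emph{defects}:
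$$\begin{array}{c|cc}&k\geq1&k=0\\\hline\mathsf X_{k,\ell}&k+2\ell-1&2\ell-2\\\mathsf Y_{k,\ell}&k+2\ell-2&2\ell-3\end{array}$$
In the symmetric algebra on the sum of all these spaces, let $\mathsf R_{d,e}$ be the part of degree $d$ in the $\mathsf Y_{k,\ell}$ and of total defect less than $e$. We denote by $V_\lambda$ the irreducible representation of $\mathfrak S_n$ attached to $\lambda$, so that $V_{(n)}$ is trivial.

\begin{prop}[Character of the relations]\label{prop:character}
Assume \eqref{eq:range}, and put $e:=2n-3d-g$. If $\mathsf R_{d,e}\simeq\bigoplus_\mu(\mathbb S_\mu W)^{\oplus a_\mu}$ is the decomposition into Schur functors, then
$$\Rel_d(n)\simeq\bigoplus_\mu V_{(n-|\mu|,\,\mu)}^{\oplus a_\mu}.$$
\end{prop}

\begin{proof}
By the proof above, $\Rel_d(n)$ is dual to the multilinear part of $\cQ/\cT$. By Schur--Weyl duality, the multiplicity of $V_{(n-|\mu|,\mu)}$ in it equals the multiplicity of $\mathbb S_\mu W$ in $(\cQ/\cT)^U$, where $W=\langle\partial_2,\dots,\partial_n\rangle$. The latter space has a basis of weight vectors indexed by the standard monomials of genus greater than $g$.

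The elements $X_{k,\alpha}$ and $Y_{k,\alpha}$ have order $k+2\ell$, where $\ell=|\alpha|$. The table lists the values on them of
$$2\cdot\text{order}-3\cdot(\text{degree in }w)-\text{genus},$$
and this quantity is zero on $N$. So a standard monomial has genus greater than $g$ exactly when its defect is less than $e$. Moreover, the order of $X_{k,\alpha}$ is at most twice its defect, and that of $Y_{k,\alpha}$ is at most twice its defect plus two. A monomial in these elements of degree $d$ in $w$ and defect less than $e$ thus has order at most $2(e-1)+2d$, which is less than $n$ by \eqref{eq:range}. It is completed to a standard monomial by a unique power of $N$. Hence $(\cQ/\cT)^U$ and $\mathsf R_{d,e}$ have the same character.
\end{proof}

\section{An arbitrary number of factors}\label{sec:alln}

We now deduce Theorem \ref{thm:main}(ii). Let $\mathbb H$ be the standard representation of $\Sp_{2g}$ over $\Q$, regarded as an odd super vector space. The \emph{Brauer category} has finite sets as objects, and linear combinations of perfect matchings of $S\sqcup T$ as morphisms from $S$ to $T$. In a composition, each closed loop is replaced by $-2g$. We use the two fundamental theorems of symplectic invariant theory \cite[\S6]{DP} in the following form: the functor $S\mapsto\mathbb H^{\otimes S}$ is full, and its kernel is spanned by the sums of all matchings of a subset of $S\sqcup T$ with $2g+2$ elements, completed by a fixed matching of the complement.

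\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\mathcal M(S)$ be the part of Beauville degree $j$ of $\cP(S)$ modulo Kimura relations, and let $\mathcal M'(S)\subseteq\mathcal M(S)$ be the image of the space of all relations. We must show that $\mathcal M'=0$.

A matching acts on $\cP$ through the correspondence given by the product of the classes $\theta$ along its edges. We have $\theta\circ\theta=\theta$ and $\deg\theta^2=-2g$, and these correspondences preserve the Beauville degree. Thus $\mathcal M$ is a linear functor on the Brauer category, and $\mathcal M'$ is a subfunctor. The kernel described above acts through multiples of $\Theta_{g+1}$, hence as zero. Therefore both functors extend to additive functors on the semisimple category of representations of $\Sp_{2g}$.

In a reduced marked partition, a marked block of size $s$ contributes $s$ to the Beauville degree, and a plain block contributes $s-2$. If $c_\pi$ has degree $j$ and involves more than $3j$ factors, then $\pi$ has a plain block of size two, so that $c_\pi=\theta\times c_{\pi'}$. It follows that $\mathcal M$ is generated by its values on the $\mathbb H^{\otimes m}$ with $m\leq3j$. Consequently, an irreducible representation $L$ with $\mathcal M(L)\neq0$ is a direct summand of such a power.

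It is now enough to show that $\mathcal M'(m)=0$ for $m\leq3j$. The cycles in question have dimension $d=(m-j)/2\leq j$, and
$$\lfloor3m/2\rfloor-2d=\lfloor3j/2\rfloor+d\leq\lfloor5j/2\rfloor\leq g.$$
So Theorem \ref{thm:precise} applies.
\end{proof}

\section{Examples: zero-cycles}\label{sec:ex}

We end by making the case $d=0$ explicit. Examples \ref{ex:count} and \ref{ex:FP} prove Corollary \ref{cor:zero}. Expanding the definitions gives
\begin{equation}\label{eq:Z}
Z=4\bigl(\mu_1\mu_2-(g-1)\mu_{12}\bigr).
\end{equation}

\begin{ex}[The first relation]
Take $G=0$ and $F=t\xi-t^3/6$, where $\xi=x_1+\dots+x_n$. Then $v=\frac12\log(1+2\tau^2\xi)$, and Proposition \ref{prop:series} gives
$$\sum_\pi\ \prod_{I\in\pi}(-2)^{|I|-1}(|I|-1)!\,\mu_I=0\qquad\text{for }g<2n,$$
where $\pi$ runs through the set partitions of $n$. For $n=2$ and $g=3$, this is the vanishing of $Z$.
\end{ex}

\begin{ex}[Counting relations]\label{ex:count}
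The space $\cP_0(n)$ has dimension $B_n$. The generator $\mathsf X_{2,0}$ has defect $1$, the generators $\mathsf X_{3,0}$, $\mathsf X_{1,1}$ and $\mathsf X_{0,2}$ have defect $2$, and all other $\mathsf X_{k,\ell}$ have larger defect. Proposition \ref{prop:character} gives
$$\Rel_0(n)\simeq\begin{cases}V_{(n)}&\text{if }g=2n-1,\ n\geq2,\\V_{(n)}^{\oplus2}&\text{if }g=2n-2,\ n\geq3,\\V_{(n)}^{\oplus4}\oplus V_{(n-1,1)}\oplus V_{(n-2,2)}&\text{if }g=2n-3,\ n\geq5.\end{cases}$$
The last representation has dimension $3+\binom n2$.
\end{ex}

\begin{ex}[The square of the Faber--Pandharipande cycle]\label{ex:FP}
The algebra $\cB$ contains
$$D_4u\cdot J_{31}D_2u-D_2u\cdot J_{31}D_4u=u^6\,(v_{12}v_3v_4-v_{23}v_1v_4-v_{14}v_2v_3+v_{34}v_1v_2).$$
Let $f$ be the linear form on $\cP_0(4)$ such that $Q_f$ is the expression in parentheses. For $g\geq6$ it vanishes on all relations, by Proposition \ref{prop:trees}. By \eqref{eq:Z} we have $f(Z\times Z)=-32(g-1)$. Hence $Z\times Z\neq0$ in $\CH_0(C^4)$ for a very general curve of genus at least $6$.
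\end{ex}

\end{document}
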